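\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, mathrsfs, cite}

\newcommand\GreenD{\mathscr{D}}
\newcommand\GreenJ{\mathscr{J}}
\newcommand\RelD{\mathrel{\mathscr{D}}}
\newcommand\trop{\mathbb{T}}
\newcommand\olt{{\overline{\mathbb{T}}}}
\newcommand\ft{\mathbb{FT}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\zero{\mathbf{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Tropical isometries and Green's $\GreenD$ relation]{Isometries of tropical convex sets and Green's $\GreenD$ relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hollings and Kambites proved that two tropical matrices are $\GreenD$-related
exactly when their column spaces are linearly isomorphic. We determine what
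happens when the projective column spaces are merely isometric in the Hilbert
metric: this is so if and only if the matrices are connected by
$\GreenD$-equivalences and \textit{partial transpositions}. The greatest number
of $\GreenD$-classes of $n \times n$ matrices sharing an isometry type is
exactly $2^{n-2}$. The proof rests on a theorem of Mazur--Ulam type for
arbitrary tropical convex sets, in any dimension: between cut points, every
surjective isometry is induced by a linear isomorphism or an anti-isomorphism.
\end{abstract}

\maketitle

In tropical algebra the real numbers, often together with $-\infty$, are added
by taking the maximum and multiplied by taking the ordinary sum. The column
space of a tropical matrix is a semimodule, and its projectivisation is a
polyhedral space carrying the Hilbert projective metric. It is natural to ask
how much of the algebra can be recovered from this metric.

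The relevant algebraic invariant is the class of the matrix under Green's
relation $\GreenD$, which over a field records the rank. Johnson and Kambites
\cite{JK11} showed that the $\GreenD$-class of a $2 \times 2$ tropical matrix
is determined by the isometry type of its projective column space. For matrices
of any size, Hollings and Kambites \cite{HK} proved that $A \RelD B$ if and only
if the column spaces of $A$ and $B$ are isomorphic as semimodules. Building on
the duality theory of \cite{CGQ, DS}, they also proved that $A$ and its
transpose $A^T$ have isometric projective column spaces (see \cite{GJST} for a
recent categorical treatment). Their description of $\GreenD$ has since been
extended to exact semirings \cite{WJK, Shitov}, still with linear isomorphism as
the criterion. On the metric side, Johnson and Kambites \cite{JK13} used
isometric embeddings to prove that $\GreenD = \GreenJ$ for matrices with finite
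entries, and showed that such embeddings do not characterise the
$\GreenJ$-order. We know of no earlier description, for any $n \geq 3$, of the
$n \times n$ matrices with a given isometry type.

The purpose of this paper is to give one for all $n$. A \textit{partial
transposition} is a move
$$\begin{pmatrix} A_1 & \zero \\ \zero & A_2 \end{pmatrix} \longmapsto
\begin{pmatrix} A_1^T & \zero \\ \zero & A_2 \end{pmatrix},$$
where $A_1$ and $A_2$ have no positive entries and the off-diagonal parts are
filled with the real number $0$. We prove that two matrices have isometric
projective column spaces if and only if they are connected by
$\GreenD$-equivalences and partial transpositions (Theorem~\ref{thm_main}).
Entries equal to $-\infty$ are allowed, in which case one may use either the
finite part of the column space or its completion. The same theorem shows that
the linear isomorphism in the criterion of \cite{HK} can be replaced by an
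isometry satisfying at most $n-2$ sign conditions. At most $2^{n-2}$
$\GreenD$-classes of $n \times n$ matrices share an isometry type, and this
bound is attained for every $n \geq 2$ (Theorem~\ref{thm_count}). If there is no
cut point, or if $n \leq 3$, then isometry is equivalent to $A \RelD B$ or
$A^T \RelD B$. For every $n \geq 4$ this simpler statement fails in general.

Our main tool is a description of the isometries themselves
(Theorem~\ref{thm_rigidity}), for tropical convex sets which need not be
finitely generated, closed or finite dimensional. The cut points of such a set
divide it into \textit{blocks}, and on each block an isometry is induced by a
linear isomorphism or by an anti-isomorphism. For the whole of tropical
projective space this dichotomy goes back to de la Harpe's work on the Hilbert
geometry of a simplex \cite{dlH}. It was extended to spaces of continuous
functions by Lemmens, Roelands and Wortel \cite{LRW}, and recently to vector
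lattices \cite{KR} and to connected open subsets \cite{Hatori}. In logarithmic
coordinates, the sets treated in those instances are dense or open in a normed
space. A tropical convex set, by contrast, may branch and may have cells of many
dimensions, and our argument is of a different kind.

There are seven sections. Section~\ref{sec_prelim} fixes notation and recalls
what we need from \cite{HK}. Section~\ref{sec_circ} attaches to each triple of
points a number, its \textit{circulation}, and shows that the metric determines
this number up to sign. Section~\ref{sec_blocks} discusses blocks, and
Section~\ref{sec_rigid} proves that the signs are coherent on each block.
Section~\ref{sec_partial} shows that every choice of signs is realised by
partial transpositions. Section~\ref{sec_d} contains the results on $\GreenD$,
and Section~\ref{sec_remarks} comments on their hypotheses.

\section{Preliminaries}\label{sec_prelim}

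We write $\ft = \R$, $\trop = \R \cup \{-\infty\}$ and
$\olt = \R \cup \{\pm\infty\}$ for the tropical semirings, with
$a \oplus b = \max(a,b)$, $a \otimes b = a+b$ and
$(-\infty) + \infty = -\infty$. The scaling of a vector $x$ by $\lambda$ is
written $x + \lambda$. The symbol $\zero$ denotes a vector or matrix all of
whose entries are the real number $0$. A vector or matrix all of whose entries
are $-\infty$ is called \textit{null}.

By a \textit{convex set} we mean a non-empty set $X$ of bounded real functions
on a non-empty set $I$, closed under pointwise $\oplus$ and under scaling by
real numbers. For finite $I$ these are the $\ft$-linear convex sets of
\cite{HK}. The \textit{projectivisation} $\PP X$ is the quotient of $X$ by
scaling; we use the same letter for a vector and for the point it represents.
Put
$$\delta(x,y) = \sup_{i \in I} (x_i - y_i), \qquad
d(x,y) = \delta(x,y) + \delta(y,x).$$
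Thus $-\delta(x,y)$ is the bracket $\langle x \mid y \rangle$ of \cite{HK}, and
$d$ is the \textit{Hilbert metric} on $\PP X$. (For $\delta$ regarded as a
directed metric, see \cite{HiraiKoichi, Willerton}.) We have $x \leq y$ exactly
if $\delta(x,y) \leq 0$, and
$$\delta(x,z) \leq \delta(x,y) + \delta(y,z), \qquad
\delta(x \oplus y, z) = \max(\delta(x,z), \delta(y,z)).$$
Also $d(x,y) \leq \varepsilon$ exactly if $y$ has a representative with
$x \leq y \leq x + \varepsilon$.

An \textit{isomorphism} of convex sets is a bijection preserving $\oplus$ and
scaling, and hence $\delta$. An \textit{anti-isomorphism} is a bijection $F$
with $\delta(Fx,Fy) = \delta(y,x)$ and $F(x+\lambda) = Fx - \lambda$. Each
induces an isometry of projectivisations. Isometries are always understood to be
surjective.

The \textit{segment} $[x,y]$ is the set of points of $\PP X$ represented by
linear combinations of $x$ and $y$.

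\begin{proposition}\label{prop_geodesic}
Let $X$ be a convex set. Each segment $[x,y]$ is a geodesic from $x$ to $y$, and
$\PP X$ is locally path connected and contractible.
\end{proposition}
\begin{proof}
Let $D = d(x,y)$ and scale $y$ so that $\delta(y,x) = 0$. Then
$\gamma(s) = x \oplus (y+s)$ equals $x$ for $s \leq 0$ and $y+s$ for $s \geq D$.
For $0 \leq s \leq t \leq D$ we have
$\gamma(s) \leq \gamma(t) \leq \gamma(s) + t - s$, so
$d(\gamma(s),\gamma(t)) \leq t-s$, and the triangle inequality forces equality.
In particular, balls are path connected.

Now fix $x$. If $\delta(y,x) = \delta(y',x) = 0$ then $\delta(y,y')$ and
$\delta(y',y)$ are non-negative, so $\sup_i |y_i - y'_i| \leq d(y,y')$. With
these representatives, $(y,s) \mapsto x \oplus (y + s\, d(x,y))$ for
$s \in [0,1]$ is therefore a continuous homotopy from a constant map to the
identity.
\end{proof}

For $S \in \{\trop, \olt\}$ let $C_S(A)$ be the $S$-linear span of the columns
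of a matrix $A$. The \textit{pattern} of a vector over $\olt$ records which
entries are $-\infty$, which are finite and which are $\infty$. The Hilbert
metric extends to such vectors: those with different patterns are at infinite
distance, and the distance between two with the same pattern is computed from
their finite entries. We shall use the following results, which are contained in
\cite[Theorems 2.4, 2.6, 3.6, 5.4 and 5.5 and Proposition 2.1]{HK}.

\begin{theorem}[Hollings and Kambites]\label{thm_hk}
Let $A$ and $B$ be matrices over $\trop$.
\begin{itemize}
\item[(i)] If $A, B \in S^{n \times n}$, where $S = \ft$ or $S = \trop$, then
$A \RelD B$ in the semigroup $S^{n \times n}$ if and only if
$C_\trop(A) \cong C_\trop(B)$.
\item[(ii)] If $C_\trop(A) \cong C_\trop(B)$ then $C_\olt(A) \cong C_\olt(B)$.
\item[(iii)] The duality maps $x \mapsto A^T \otimes (-x)$ and
$y \mapsto A \otimes (-y)$ are mutually inverse anti-isomorphisms between
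$C_\olt(A)$ and $C_\olt(A^T)$, and induce isometries of their projectivisations.
\end{itemize}
\end{theorem}

In view of (i), for matrices over $\trop$ of arbitrary shapes we write
$A \RelD B$ to mean $C_\trop(A) \cong C_\trop(B)$. Null rows and columns do not
affect the isomorphism types of row and column spaces, and we tacitly delete
them. For a non-null matrix $A$ over $\trop$, the vectors of $C_\trop(A)$ with
all entries finite then form a convex set $C^\circ(A)$; they are also the finite
vectors of $C_\olt(A)$. We put
$$P(A) = \PP C^\circ(A).$$
When $A$ has finite entries, this is its projective column space over $\ft$.

\begin{lemma}\label{lemma_finitepart}
Let $A$ and $B$ be non-null matrices over $\trop$. The duality map restricts to
an anti-isomorphism $C^\circ(A) \to C^\circ(A^T)$. Moreover, $A \RelD B$ if and
only if $C^\circ(A) \cong C^\circ(B)$.
\end{lemma}
\begin{proof}
Both duality maps take finite vectors to finite vectors, which gives the first
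claim. A vector $x \in C_\trop(A)$ is finite exactly if every vector of
$C_\trop(A)$ lies below some scaling of $x$. So an isomorphism
$C_\trop(A) \to C_\trop(B)$ restricts to the finite parts.

Conversely, let $F : C^\circ(A) \to C^\circ(B)$ be an isomorphism and fix
$o \in C^\circ(A)$. Note that $C_\trop(B)$ is closed under decreasing limits,
since the greatest solution $\xi$ of $B \otimes \xi = y$ decreases with $y$. We
may therefore define $\hat F : C_\trop(A) \to C_\trop(B)$ by
$$\hat F(x) = \lim_{\lambda \to -\infty} F(x \oplus (o + \lambda)).$$
This map is linear and extends $F$, so
$\hat F(x) \oplus (Fo + \lambda) = F(x \oplus (o+\lambda))$. Applying $F^{-1}$
and letting $\lambda \to -\infty$ shows that the map constructed in the same way
from $F^{-1}$ and $Fo$ is a left inverse of $\hat F$. By symmetry it is an
inverse.
\end{proof}

\section{Circulation}\label{sec_circ}

In this section and the next two, $X$ and $Y$ are convex sets and $P = \PP X$.
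For $x,y,z \in P$ let
$$\ell(x,y,z) = \delta(x,y) + \delta(y,z) + \delta(z,x), \qquad
c(x,y,z) = \ell(x,y,z) - \ell(z,y,x).$$
These are continuous functions which do not depend on the choice of
representatives. We call $c$ the \textit{circulation}. It is alternating, and
direct cancellation shows that it satisfies the \textit{cocycle identity}
\begin{equation}\label{eq_cocycle}
c(x,y,z) - c(x,y,w) + c(x,z,w) - c(y,z,w) = 0.
\end{equation}
We also have
\begin{equation}\label{eq_ell}
2\,\ell(x,y,z) = d(x,y) + d(y,z) + d(z,x) + c(x,y,z).
\end{equation}
If $d(x,z) = d(x,y) + d(y,z)$, then both triangle inequalities for $\delta$
through $y$ are equalities, and so $c(x,y,z) = 0$. Thus the circulation of three
points on a geodesic is zero.

The circulation is exactly what must be added to the metric to recover the
linear structure.

\begin{lemma}\label{lemma_lift}
An isometry $f : \PP X \to \PP Y$ is induced by an isomorphism $X \to Y$ if and
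only if it preserves circulation, and by an anti-isomorphism if and only if it
negates circulation.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Fix $o \in X$ and a representative $o'$ of
$f(o)$. If $f$ preserves circulation, let $Fx$ be the representative of $f(x)$
with $\delta(Fx,o') = \delta(x,o)$. Then $F$ is a bijection commuting with
scaling, and $\delta(o',Fx) = \delta(o,x)$ because $f$ is an isometry. By
\eqref{eq_ell} we have $\ell(o',Fx,Fy) = \ell(o,x,y)$, whence
$\delta(Fx,Fy) = \delta(x,y)$. So $F$ is an order isomorphism, and preserves the
least upper bound operation $\oplus$.

If $f$ negates circulation, choose $Fx$ instead so that
$\delta(o',Fx) = \delta(x,o)$. Then $F(x+\lambda) = Fx - \lambda$ and
$\delta(Fx,o') = \delta(o,x)$, and $\ell(o',Fy,Fx) = \ell(o,x,y)$ gives
$\delta(Fy,Fx) = \delta(x,y)$.
\end{proof}

The formula below is a three-point instance of the known duality between the
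tropical Fermat--Weber problem and the assignment problem
\cite{LinYoshida, SBYM}; see also \cite{Comaneci} for the existence of
minimisers in the tropical convex hull. We give a direct proof valid in any
dimension.

\begin{proposition}\label{prop_fw}
For any $x_1,x_2,x_3 \in P$,
$$|c(x_1,x_2,x_3)| = 2 \min_{w \in P} \sum_{j=1}^3 d(w,x_j)
- \sum_{i<j} d(x_i,x_j).$$
Hence every isometry $\PP X \to \PP Y$ preserves the absolute value of
circulation.
\end{proposition}
\begin{proof}
We may assume $c(x_1,x_2,x_3) \geq 0$. By \eqref{eq_ell} we must show that the
minimum is $\ell(x_1,x_2,x_3)$. Read indices modulo $3$. Summing the
inequalities $\delta(x_{j-1},x_j) \leq \delta(x_{j-1},w) + \delta(w,x_j)$ shows
that no $w$ gives a smaller value.

The numbers $e_j = \delta(x_{j-1},x_j) - \delta(x_{j+1},x_j)$ have sum
$c(x_1,x_2,x_3)$. Scaling each $x_i$ by $\lambda_i$ adds
$\lambda_{j-1} - \lambda_{j+1}$ to $e_j$, and any three numbers with sum zero
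have this form. So we may suppose that every $e_j \geq 0$. Then
$$\delta(x_{j-1},x_j) \geq \delta(x_{j+1},x_j) \geq
\delta(x_{j+1},x_{j+2}) - \delta(x_j,x_{j+2}) = e_{j+2} \geq 0.$$
Hence $w = x_1 \oplus x_2 \oplus x_3$ satisfies
$\delta(w,x_j) = \delta(x_{j-1},x_j)$. Since also $\delta(x_j,w) \leq 0$, we
obtain $\sum_j d(w,x_j) \leq \ell(x_1,x_2,x_3)$.
\end{proof}

It remains to understand how the signs of different triples are related. The
next lemma says that where circulation vanishes, the metric behaves as it does
in a tree.

\begin{lemma}\label{lemma_flat}
Let $F \subseteq P$ be closed and connected, and let $t \in P \setminus F$.
Suppose that $c(q,r,s) = 0$ for all $q,r \in F$ and all $s$ in some
neighbourhood of $t$. Then for all $q,r \in F$ the function
$s \mapsto d(s,q) - d(s,r)$ is constant near $t$.
\end{lemma}
\begin{proof}
Since $F$ is connected, any two of its points are joined by a finite chain in
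$F$ with steps shorter than $d(t,F)$. Summing along such a chain, we may assume
$d(q,r) < d(t,F)$.

Choose representatives with $\delta(q,t) = \delta(r,t) = 0$. The equation
$c(q,r,t) = 0$ then says that
$$\delta(t,q) - \delta(r,q) = \delta(t,r) - \delta(q,r).$$
Call the common value $\eta$. Then $2\eta = d(t,q) + d(t,r) - d(q,r) > 0$, and
by the triangle inequality $\delta(t,q) \geq \eta$ and $\delta(t,r) \geq \eta$.
Choose $0 < \varepsilon \leq \eta$ so that $c(q,r,\cdot)$ vanishes on the closed
ball of radius $\varepsilon$ about $t$. Let $s$ lie in this ball, with
$t \leq s \leq t + \varepsilon$, and put
$$s' = s \oplus (q + \varepsilon) \oplus (r + \varepsilon).$$
Since $q, r \leq t$ we have $t \leq s' \leq t + \varepsilon$, so $s'$ also lies
in the ball. From $q + \varepsilon \leq s' \leq t + \varepsilon$ we get
$\delta(q,s') = -\varepsilon$. Moreover
$$\delta(s',q) = \max(\delta(s,q),\ \varepsilon,\ \delta(r,q) + \varepsilon)
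= \delta(s,q),$$
because the last two terms are at most $\delta(t,q) \leq \delta(s,q)$. In the
same way $\delta(r,s') = -\varepsilon$ and $\delta(s',r) = \delta(s,r)$. The
equation $c(q,r,s') = 0$ therefore reads
$$\delta(s,q) - \delta(s,r) = \delta(r,q) - \delta(q,r).$$
Substituting this in $c(q,r,s) = 0$ gives $\delta(q,s) = \delta(r,s)$. Hence
$d(s,q) - d(s,r) = \delta(r,q) - \delta(q,r)$, which does not depend on $s$.
\end{proof}

\section{Blocks}\label{sec_blocks}

A point $p \in P$ \textit{separates} $x$ from $y$ if $x$ and $y$ lie in
different components of $P \setminus \{p\}$; such a point is a \textit{cut
point}. By local path connectedness, this means that $p \notin \{x,y\}$ and
every path from $x$ to $y$ passes through $p$. A \textit{block} is a subset of
$P$ with at least two points which is maximal subject to no two of its points
being separated by a point of $P$. This is the notion of true cyclic element
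from Whyburn's theory \cite{Whyburn}; we prove the few facts we need.

By Zorn's lemma, any set of two or more pairwise unseparated points lies in a
block. Two blocks sharing two points coincide: whichever point $p$ is removed,
one of the shared points remains, and what is left of both blocks lies in its
component. Isometries clearly carry blocks to blocks.

\begin{lemma}\label{lemma_blockconvex}
Every block is the projectivisation of a convex subset of $X$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ lie in a block $E$ and let $t \in [x,y]$. Suppose $p$ separates
$t$ from some $e \in E$. The two subarcs of $[x,y]$ ending at $t$ meet only at
$t$, so one of them avoids $p$. Then $p$ separates $x$ or $y$ from $e$, which is
impossible. By maximality, $t \in E$.
\end{proof}

\begin{lemma}\label{lemma_reduce}
Suppose $c(x,y,z) \neq 0$. Then some block $E$ contains points $x',y',z'$ such
that
$$c(f(x),f(y),f(z)) = c(f(x'),f(y'),f(z'))$$
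for every isometry $f$ from $P$ to the projectivisation of a convex set. If $x$
and $y$ lie in a common block, then $E$ may be taken to be that block.
\end{lemma}
\begin{proof}
Let $S(x;y,z)$ be the set of points which lie on every path from $x$ to $y$ and
on every path from $x$ to $z$. It is a closed subset of $[x,y]$ containing $x$.
Let $x'$ be its point furthest from $x$. Since $x'$ lies on geodesics from $x$
to $y$ and from $x$ to $z$, we have $c(x,x',y) = c(x,x',z) = 0$, and
\eqref{eq_cocycle} gives $c(x,y,z) = c(x',y,z)$. The same reasoning applies to
the images of these points under $f$.

Every path from $x$ to $y$ or $z$ contains a path from $x'$ to that point. So
$S(x';y,z)$ is contained in $S(x;y,z)$, as well as in the subarc of $[x,y]$ from
$x'$ to $y$, and thus equals $\{x'\}$. For the same reason, replacing $x$ by
$x'$ cannot enlarge $S(y;x,z)$ or $S(z;x,y)$. Treating $y$ and then $z$ in the
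same way, we reach a triple $x',y',z'$ with the required circulations for which
all three sets are singletons.

Suppose $p$ separates two of these points, say $x'$ from $y'$. Then
$p \in [x',y']$, so $p \neq z'$ because the circulation is non-zero. Hence $p$
separates $z'$ from $x'$ or from $y'$, and so lies in $S(x';y',z')$ or
$S(y';x',z')$, a contradiction. Thus the triple lies in a block. Finally, if $x$
and $y$ are not separated then $x', y' \in \{x,y\}$, and $x' \neq y'$, so this
block contains $x$ and $y$.
\end{proof}

\begin{lemma}\label{lemma_nonflat}
Every block contains a triple with non-zero circulation.
\end{lemma}
\begin{proof}
Suppose $c$ vanishes on a block $E$. By Lemma~\ref{lemma_reduce},
$c(q,r,s) = 0$ for all $q,r \in E$ and all $s \in P$. Take distinct $x,y \in E$.
Then $[x,y] \subseteq E$, so by Lemma~\ref{lemma_flat} the function
$g(s) = d(s,x) - d(s,y)$ is locally constant off $[x,y]$. On $[x,y]$ it vanishes
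only at the midpoint $m$. So the subsets of $P \setminus \{m\}$ on which $g$ is
negative, zero and positive are all open, and $m$ separates $x$ from $y$. This
is a contradiction.
\end{proof}

We shall also need a classical consequence of simple connectedness, a form of
unicoherence. We include its proof since $P$ need not be locally compact.

\begin{lemma}\label{lemma_unicoherent}
Let $Z \subseteq P$ be non-empty, closed and connected, and let $K$ be a
component of $P \setminus Z$. Then the boundary $\partial K$ is a non-empty
connected subset of $Z$.
\end{lemma}
\begin{proof}
As $P$ is connected and locally connected, every component of $P \setminus Z$ is
open and has non-empty boundary contained in $Z$. It follows that
$P \setminus K$, which is the union of $Z$ and the other components, is
connected.

Suppose $\partial K$ is the disjoint union of non-empty closed sets $F_0$ and
$F_1$. Choose a continuous $h : P \to [0,1]$ equal to $0$ on $F_0$ and $1$ on
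$F_1$. The function equal to $e^{\pi i h}$ on $\overline K$ and to
$e^{-\pi i h}$ on $P \setminus K$ is well defined and continuous. By
Proposition~\ref{prop_geodesic} it has the form $e^{\pi i g}$ with
$g : P \to \R$ continuous. Now $g-h$ is constant on $\overline K$ and $g+h$ is
constant on $P \setminus K$. For $p_0 \in F_0$ and $p_1 \in F_1$, this makes
$g(p_1) - g(p_0)$ equal to both $1$ and $-1$.
\end{proof}

\section{Rigidity}\label{sec_rigid}

Fix an isometry $f : P \to \PP Y$, write $c'(x,y,z) = c(f(x),f(y),f(z))$, and put
$$u = \tfrac12 (c + c'), \qquad v = \tfrac12 (c - c').$$
Both functions are continuous and alternating, and satisfy \eqref{eq_cocycle}.
Call a triple $xyz$ \textit{positive} if $u(x,y,z) \neq 0$ and \textit{negative}
if $v(x,y,z) \neq 0$. By Proposition~\ref{prop_fw}, no triple is both.

By the cocycle identity, of the four triples in a quadruple it is impossible for
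exactly one to be positive, or for exactly one to be negative. So \textit{a
quadruple containing a positive and a negative triple contains two of each}. We
write $xy|zw$ if $xyz$ and $xyw$ are positive while $xzw$ and $yzw$ are
negative. This is an open condition on $(x,y,z,w)$, and by the cocycle identity
it implies $u(x,y,z) = u(x,y,w)$. Varying $z$ alone, we conclude that
\begin{equation}\label{eq_local}
\text{if } xy|zw \text{ then } u(x,y,\cdot) \text{ is constant near } z.
\end{equation}

\begin{proposition}\label{prop_cut}
If two points lie together in a positive triple, and also in a negative triple,
then some point separates them.
\end{proposition}
\begin{proof}
Call the points $x$ and $z$, with $xyz$ positive and $xzw$ negative. One of
$xyw$ and $yzw$ is positive and the other is negative, so after exchanging the
names of $x$ and $z$ if necessary we have $xy|zw$. The set
$$U = \{ t \in P \ : \ xy|tt' \text{ for some } t' \in P \}$$
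is open and contains $z$. Let $W$ be its component containing $z$. Then $W$ is
open and $\partial W$ is disjoint from $U$. By \eqref{eq_local}, $u(x,y,\cdot)$
is a non-zero constant on $W$, and hence on $\overline W$. In particular
$x \notin \overline W$, and $xyq$ is positive for every $q \in \partial W$.

We claim that
\begin{equation}\label{eq_boundary}
c(x,q,t) = 0 \quad \text{for all } q \in \partial W \text{ and } t \in W.
\end{equation}
Given $q$ and $t$, choose $t'$ with $xy|tt'$. The triples $xyq$, $xyt$ and
$xyt'$ are positive. If $xqt$ or $xqt'$ were negative we would have $xy|qt$ or
$xy|qt'$, contrary to $q \notin U$. So neither is negative, and in particular
$v(x,q,t) = 0$.

Suppose $xqt$ is positive. Since $xtt'$ is negative, the quadruple $x,q,t,t'$
has two triples of each kind. Since $xqt'$ is not negative, we must have
$xq|tt'$, and by \eqref{eq_local} the function $u(x,q,\cdot)$ is constant near
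$t$. This holds at every point of $W$ where the function is non-zero, so each of
its non-zero level sets in $W$ is both open and closed in $W$. Hence it is a
non-zero constant on $W$, and so on $\overline W$, contradicting $u(x,q,q) = 0$.
Thus $u(x,q,t) = 0$, and \eqref{eq_boundary} follows.

By continuity, \eqref{eq_boundary} also gives $c(x,q,r) = 0$ for
$q,r \in \partial W$. The cocycle identity now yields
$$c(q,r,t) = 0 \quad \text{for all } q,r \in \partial W \text{ and } t \in W.$$
Let $K$ be the component of $P \setminus \overline W$ containing $x$. By
Lemma~\ref{lemma_unicoherent}, $\partial K$ is a non-empty connected subset of
$\overline W$, and it lies in $\partial W$ because $W$ is open and disjoint from
$K$. Let $q,r \in \partial K$. By Lemma~\ref{lemma_flat}, the function
$d(\cdot,q) - d(\cdot,r)$ is locally constant on $W$, and therefore constant on
$\overline W$. Its values at $q$ and $r$ are $-d(q,r)$ and $d(q,r)$, so $q = r$.

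Thus $\partial K$ is a single point $p$, which differs from $x$ and $z$. The set
$K$ is open and closed in $P \setminus \{p\}$ and contains $x$ but not $z$, so
$p$ separates $x$ from $z$.
\end{proof}

\begin{theorem}[Rigidity Theorem]\label{thm_rigidity}
Let $X$ and $Y$ be convex sets and $f : \PP X \to \PP Y$ an isometry. For each
block $E$ of $\PP X$, exactly one of the following holds:
\begin{itemize}
\item[(i)] the restriction $E \to f(E)$ is induced by an isomorphism of convex
sets;
\item[(ii)] the restriction $E \to f(E)$ is induced by an anti-isomorphism of
convex sets.
\end{itemize}
Moreover, $f$ is induced by an isomorphism $X \to Y$ if and only if (i) holds
for every block, and by an anti-isomorphism if and only if (ii) holds for every
block. In particular, if $\PP X$ has no cut point then $f$ is induced by an
isomorphism or an anti-isomorphism.
\end{theorem}
\begin{proof}
Suppose $E$ contains a positive triple $tab$ and also a negative triple. By the
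cocycle identity applied to $t$ and the negative triple, $E$ contains a negative
triple of the form $ta'b'$. By Proposition~\ref{prop_cut}, no pair of points of
$E$ lies in triples of both kinds. So $taa'$ and $tba'$ are not positive, and
the cocycle identity shows that $aba'$ is positive. Symmetrically, $a'b'a$ is
negative. But then the pair $a,a'$ lies in triples of both kinds, a
contradiction.

Hence $c' = c$ on $E$ or $c' = -c$ on $E$, and by Lemma~\ref{lemma_nonflat} not
both. By Lemmas~\ref{lemma_blockconvex} and~\ref{lemma_lift}, these alternatives
are (i) and (ii). If $c' = c$ on every block, then Lemma~\ref{lemma_reduce}
gives $c' = c$ on every triple where $c \neq 0$, while on the other triples both
vanish by Proposition~\ref{prop_fw}. The same argument applies to $c' = -c$, and
Lemma~\ref{lemma_lift} completes the proof.
\end{proof}

We say that $f$ \textit{preserves} the block $E$ in case (i) and
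\textit{reverses} it in case (ii). Which case holds can be read off from any one
triple in $E$ with non-zero circulation.

\section{Partial Transposition}\label{sec_partial}

We now return to matrices, and show that their blocks can be reversed
independently. For matrices $A_1$ and $A_2$ of any shapes with entries in
$[-\infty,0]$, let
$$A_1 \vee A_2 = \begin{pmatrix} A_1 & \zero \\ \zero & A_2 \end{pmatrix}.$$
A \textit{partial transposition} replaces $A_1 \vee A_2$ by $A_1^T \vee A_2$.
Two matrices over $\trop$ are \textit{twist equivalent} if they are connected by
a finite sequence of $\GreenD$-equivalences and partial transpositions.

Call a matrix \textit{pointed} if its entries lie in $[-\infty,0]$ and it has
$\zero$ as a row and as a column. Both the rows and the columns of
$A_1 \vee A_2$ have tropical sum $\zero$. So bordering $A_1$ and $A_2$ with a
row and a column of $0$s does not change the $\GreenD$-class of $A_1 \vee A_2$
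or of $A_1^T \vee A_2$, and we may always take $A_1$ and $A_2$ to be pointed.

A \textit{splitting} of $P = \PP X$ at a point $p$ is a pair $(P_1,P_2)$ of
closed subsets with union $P$ and intersection $\{p\}$; we allow $P_i = \{p\}$.
Every connected subset of $P \setminus \{p\}$ then lies in $P_1$ or in $P_2$.
Since a segment passes through $p$ at most once, each $P_i$ contains the segment
between any two of its points. A path joining two points of $P_1$ can be turned
into a path in $P_1$, through no new points, by collapsing $P_2$ to $p$. So two
points of $P_1$ are separated in $P_1$ exactly if they are separated in $P$, and
likewise for $P_2$. It follows that the set of blocks of $P$ is the disjoint
union of the sets of blocks of $P_1$ and $P_2$.

\begin{lemma}\label{lemma_wedge}
Let $A_1$ and $A_2$ be pointed, and let $A = A_1 \vee A_2$ and
$A' = A_1^T \vee A_2$. Then $P(A)$ has a splitting into linearly embedded copies
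of $P(A_1)$ and $P(A_2)$, and there is an isometry $P(A) \to P(A')$ which
reverses the blocks of the first and preserves those of the second. The
projectivisations of $C_\olt(A)$ and $C_\olt(A')$ are also isometric.
\end{lemma}
\begin{proof}
Write $\max x$ for the greatest entry of $x$. The maps
$$\iota_1(x) = (x,\ \zero + \max x), \qquad \iota_2(y) = (\zero + \max y,\ y)$$
are linear and injective, and take the columns of $A_1$ and $A_2$ to those of
$A$. So every vector in $C_\olt(A)$ has the form $\iota_1(x) \oplus \iota_2(y)$
with $x \in C_\olt(A_1)$ and $y \in C_\olt(A_2)$. If $\max y \leq \max x$ this
vector is $\iota_1(x \oplus (\zero + \max y))$, and the other case is symmetric.
Thus the images of $C_\olt(A_1)$ and $C_\olt(A_2)$ cover $C_\olt(A)$, and they
meet in the constant vectors.

For finite $x$ and $y$, scaled to have greatest entry $0$, we have
$\iota_1(x) - \iota_2(y) = (x,-y)$, whence
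$$d(\iota_1(x), \iota_2(y)) = d(x,\zero) + d(\zero,y).$$
So $P(A)$ is the metric space obtained by gluing $P(A_1)$ to $P(A_2)$ at
$\zero$, and similarly for $P(A')$. The duality map of $A_1$ fixes $\zero$.
Using it on $P(A_1)$ and the identity on $P(A_2)$ gives the required isometry,
by Lemma~\ref{lemma_finitepart}.

The rest of $C_\olt(A)$ consists of the two infinite constant vectors, and the
images under $\iota_1$ and $\iota_2$ of vectors which are neither finite nor
constant. If $x$ is neither finite nor constant, then $\iota_1(x)$ has a
different pattern from every $\iota_2(y)$. These pieces are therefore at
infinite distance from each other and from $P(A)$. The duality map of $A_1$
exchanges the two infinite constant vectors and matches up the finite ones, so
by Theorem~\ref{thm_hk}(iii) each piece is isometric to the corresponding piece
for $A'$.
\end{proof}

Every splitting arises in this way.

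\begin{lemma}\label{lemma_split}
Let $A$ be a non-null matrix over $\trop$ with $n$ columns, and let $(P_1,P_2)$
be a splitting of $P(A)$. Then there are pointed matrices $A_1$ and $A_2$, with
at most $n+2$ columns between them, and an isomorphism
$C^\circ(A) \to C^\circ(A_1 \vee A_2)$ carrying each $P_i$ onto the copy of
$P(A_i)$. If $A$ has finite entries then so do $A_1$ and $A_2$.
\end{lemma}
\begin{proof}
Scale the rows of $A$ so that the common point of $P_1$ and $P_2$ is $\zero$,
and then scale each column to have greatest entry $0$. For a column $a$ and real
$\lambda < 0$, put $a^\lambda = a \oplus (\zero + \lambda)$. If $a \neq \zero$,
the points $a^\lambda$ form a connected subset of $P(A) \setminus \{\zero\}$,
and so lie in just one $P_i$; we say that $a$ has \textit{type} $i$. Columns
equal to $\zero$ are given type $1$.

Suppose columns $a$ and $b$ of different types both have a negative entry in
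some row. Any linear combination of $a^{\lambda}$ and $b^{\lambda}$ with
greatest coefficient $0$ then has greatest entry $0$ and a negative entry in
that row. So $[a^\lambda, b^\lambda]$ avoids the point $\zero$, which is
impossible.

Now adjoin two columns and two rows equal to $\zero$. The columns already lie in
the column space, and the rows add the linear function $\max x$ as new
coordinates, so the isomorphism type is unchanged. By the previous paragraph,
after permuting rows and columns the matrix has the form $A_1 \vee A_2$, where
$A_i$ is pointed and accounts for the columns of type $i$ and one new column.

A finite vector in the span of $\zero$ and the columns $a$ of type $i$ is also
in the span of $\zero$ and the corresponding $a^\lambda$, for $\lambda$
sufficiently negative. Since $P_i$ is closed under taking segments, it contains
the copy of $P(A_i)$. The two copies cover $P(A)$ and both contain $\zero$, so
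they are equal to $P_1$ and $P_2$.
\end{proof}

\begin{proposition}\label{prop_realise}
Let $A$ be a non-null matrix over $\trop$ with $n$ columns. The number $k$ of
blocks of $P(A)$ is at most $\max(n-2,0)$. For every set $N$ of blocks there are
a matrix $A_N$, obtained from $A$ by $\GreenD$-equivalences and at most $k$
partial transpositions, and an isometry $f_N : P(A) \to P(A_N)$ which reverses
exactly the blocks in $N$.
\end{proposition}
\begin{proof}
Write $P = P(A)$. If $E$ and $E'$ are distinct blocks, then by maximality some
point $p$ separates a point of $E$ from a point of $E'$. Let $K$ be the
component of $P \setminus \{p\}$ containing $E \setminus \{p\}$. Then
$(K \cup \{p\}, P \setminus K)$ is a splitting with a block on each side.

We prove the bound by induction on $n$. If $n \leq 2$ then any three points of
$P$ lie on a segment, so there are no blocks by Lemma~\ref{lemma_nonflat}. Let
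$n \geq 3$; we may assume there are at least two blocks. Apply
Lemma~\ref{lemma_split} to a splitting with a block on each side, and let $A_i$
have $n_i$ columns. Then $n_1,n_2 \geq 3$ and $n_1 + n_2 \leq n+2$, so
$n_1,n_2 < n$. By induction $k \leq (n_1 - 2) + (n_2 - 2) \leq n-2$.

Regard the sets of blocks as a $k$-dimensional vector space over the field with
two elements, with symmetric difference as addition. For a splitting
$(P_1,P_2)$, let $\chi(P_1)$ be the set of blocks contained in $P_1$. We claim
that these vectors span the space, and argue by induction on $k$. For $k \leq 1$
a splitting $(P,\{p\})$ suffices. Otherwise take a splitting $(P_1,P_2)$ at a
point $p$ with a block on each side; by Lemma~\ref{lemma_split} the inductive
hypothesis applies to $P_1$ and $P_2$. Let $(Q_1,Q_2)$ be any splitting of
$P_1$, labelled so that $p \in Q_2$. Then $(Q_1, Q_2 \cup P_2)$ is a splitting
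of $P$, so both $\chi(Q_1)$ and $\chi(Q_2) = \chi(P_1) + \chi(Q_1)$ lie in the
span. Hence the span contains every subset of $\chi(P_1)$, and likewise of
$\chi(P_2)$, proving the claim.

For $N = \emptyset$ take $A_N = A$ and the identity map. Suppose $A_N$ and $f_N$
have been constructed, and let $(P_1,P_2)$ be a splitting of $P$. Apply
Lemma~\ref{lemma_split} to its image under $f_N$, and then apply
Lemma~\ref{lemma_wedge}. By Lemma~\ref{lemma_finitepart}, this realises
$N + \chi(P_1)$ using one $\GreenD$-equivalence and one partial transposition.
Every set of blocks is a sum of at most $k$ vectors of the form $\chi(P_1)$, so
the result follows.
\end{proof}

\section{The $\GreenD$ Relation}\label{sec_d}

To treat completed column spaces, we need to recognise $P(A)$ within them by
metric means. Let $A$ be a matrix over $\olt$, and let $Z$ be a \textit{pattern
class} of $C_\olt(A)$, that is, the set of all its vectors having the same
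pattern as a given one. Let $I_-$, $I_0$ and $I_+$ be the sets of rows in which
these vectors are $-\infty$, finite and $\infty$ respectively. If $I_0$ is empty
then $Z$ is a single vector. Otherwise, let $J$ be the set of columns of $A$
which are $-\infty$ throughout $I_-$ and have no entry $\infty$ in $I_0$, and
let $A_Z$ be the submatrix of $A$ with rows $I_0$ and columns $J$.

\begin{lemma}\label{lemma_pattern}
If $I_0 \neq \emptyset$ then the projectivisation of $Z$ is isometric to
$P(A_Z)$. If in addition $A$ is a matrix over $\trop$ without null rows or
columns, and $Z \neq C^\circ(A)$, then $P(A_Z)$ has smaller topological
dimension than $P(A)$.
\end{lemma}
\begin{proof}
Write $x \in Z$ as a linear combination of columns of $A$. Terms with infinite
coefficient are $-\infty$ on $I_0$, and terms with finite coefficient involve
only columns in $J$. So the restriction of $x$ to $I_0$ lies in $C^\circ(A_Z)$.
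Conversely, any vector of $C^\circ(A_Z)$ is the restriction of a $\trop$-linear
combination $y$ of the columns in $J$. For $\lambda$ sufficiently negative it is
also the restriction of $y \oplus (x + \lambda) \in Z$. Thus restriction to
$I_0$ gives the required isometry.

For a matrix $M$ over $\trop$ without null rows, call a real vector $\xi$
\textit{generic} if in each row $i$ the maximum of $M_{ij} + \xi_j$ is attained
in a single column, and say that $\xi$ \textit{uses} the columns which so occur.
Let $\rho(M)$ be the greatest number of columns used by a generic vector. The
map $\xi \mapsto M \otimes \xi$ is piecewise affine with image $C^\circ(M)$, and
its rank near a generic $\xi$ is the number of columns used. Hence $P(M)$ is a
finite union of closed polyhedra, and has dimension $\rho(M) - 1$.

Take a generic $\xi$ for $A_Z$ using $\rho(A_Z)$ columns. Extend it to the
columns outside $J$ by values so negative that they do not affect the rows in
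$I_0$. If $I_- \neq \emptyset$, then a row in $I_-$ attains its maximum only
outside $J$. Otherwise $I_+ \neq \emptyset$, so some column $j$ has coefficient
$\infty$ in the expression for $x$. This column is $-\infty$ on $I_0$ and is not
null, so by increasing $\xi_j$ we can make it the sole maximum in some row
without affecting $I_0$. In either case, a small perturbation gives a generic
vector for $A$ using more than $\rho(A_Z)$ columns.
\end{proof}

\begin{theorem}[Isometry and Green's $\GreenD$ Relation]\label{thm_main}
Let $A$ and $B$ be non-null matrices over $\ft$ or $\trop$. Then the following
are equivalent:
\begin{itemize}
\item[(i)] $P(A)$ and $P(B)$ are isometric;
\item[(ii)] $P(A^T)$ and $P(B^T)$ are isometric;
\item[(iii)] the projectivisations of $C_\olt(A)$ and $C_\olt(B)$ are isometric;
\item[(iv)] $A$ and $B$ are twist equivalent.
\end{itemize}
Suppose $P(A)$ has $k$ blocks, and choose in each a triple with positive
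circulation. Then at most $k$ partial transpositions are needed in (iv), and the
matrices $B$ satisfying these conditions lie in at most $2^k$ $\GreenD$-classes.
Moreover, $A \RelD B$ if and only if some isometry $P(A) \to P(B)$ takes each of
the $k$ chosen triples to a triple with positive circulation.
\end{theorem}
\begin{proof}
Conditions (i) and (ii) are equivalent by Lemma~\ref{lemma_finitepart}.
Condition (iv) implies (i) and (iii), by Lemmas~\ref{lemma_finitepart}
and~\ref{lemma_wedge} and Theorem~\ref{thm_hk}(ii).

Suppose (iii) holds. An isometry matches up the pattern classes, since these are
the classes of the relation of being at finite distance. By
Lemma~\ref{lemma_pattern}, the greatest dimension of a projectivised pattern
class is $\dim P(A)$ on one side and $\dim P(B)$ on the other, so these numbers
agree. If they are zero, then $P(A)$ and $P(B)$ are single points. If not, they
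are the only classes of that dimension, and the isometry takes one to the other.
Thus (i) holds.

Now let $f : P(A) \to P(B)$ be an isometry, let $N$ be the set of blocks which
it reverses, and take $A_N$ and $f_N$ from Proposition~\ref{prop_realise}. Then
$f \circ f_N^{-1}$ preserves every block of $P(A_N)$. By
Theorem~\ref{thm_rigidity} we have $C^\circ(A_N) \cong C^\circ(B)$, so
$A_N \RelD B$ by Lemma~\ref{lemma_finitepart}. This proves that (i) implies
(iv), together with both bounds.

Finally, if $f$ takes the chosen triples to triples with positive circulation,
then $N$ is empty and $A \RelD B$. Conversely, if $A \RelD B$ then an
isomorphism $C^\circ(A) \to C^\circ(B)$ induces an isometry preserving all
circulations.
\end{proof}

When $A$ and $B$ have finite entries, so do all the intermediate matrices
constructed for (iv).

\begin{corollary}[Converse Metric Duality]\label{cor_converse}
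Let $A$ and $B$ be non-null matrices over $\ft$ or $\trop$. Suppose $P(A)$ has
at most one block, as is the case if it has no cut point or if $A$ has at most
three columns. Then $P(A)$ and $P(B)$ are isometric if and only if $A \RelD B$
or $A^T \RelD B$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_rigidity}, an isometry is induced by an isomorphism or an
anti-isomorphism $C^\circ(A) \to C^\circ(B)$. In the second case, composing with
the duality map gives an isomorphism $C^\circ(A^T) \to C^\circ(B)$. Both
implications now follow from Lemma~\ref{lemma_finitepart}.
\end{proof}

\begin{theorem}[Counting $\GreenD$-classes]\label{thm_count}
Let $n \geq 2$ and $S = \ft$ or $S = \trop$. The greatest number of
$\GreenD$-classes of non-null matrices $A \in S^{n \times n}$ for which the
spaces $P(A)$ are mutually isometric is exactly $2^{n-2}$. In particular, the
isometry type determines every such $\GreenD$-class up to transposition if and
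only if $n \leq 3$.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm_main} and
Proposition~\ref{prop_realise}. For the lower bound we may assume
$k = n-2 \geq 1$. Let $L = 3k+1$ and $b \in \{1,2\}^k$. For $1 \leq i \leq k$
and $0 \leq s \leq L$ put
$$g_i(s) = \max(0,\ s - 3i + b_i), \qquad h_i(s) = \min(b_i,\ s - 3i + 3),$$
so that $h_i(s) > g_i(s)$ exactly when $3i-3 < s < 3i$. Let
$\gamma(s) = (s, 0, g_1(s), \dots, g_k(s))$, and let $w_i$ be obtained from
$\gamma(3i-3+b_i)$ by raising the coordinate $g_i$ to $b_i$. Let
$A_b \in \ft^{n \times n}$ have columns $\gamma(0), \gamma(L), w_1, \dots, w_k$.
Taking representatives with second coordinate $0$, we claim that
$$P(A_b) = \{ (s,0,y_1,\dots,y_k) \ : \ 0 \leq s \leq L,\ \
g_i(s) \leq y_i \leq \max(g_i(s),h_i(s)) \}.$$
Indeed, every column $x$ other than $w_i$ satisfies the tropical linear equation
$x_{i+2} = \max(x_2,\ x_1 - 3i + b_i)$, while for $w_i$ the left side is the
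larger. So if $(s,0,y)$ is a linear combination in which $w_i$ has coefficient
$\lambda_i$, then $y_i = \max(g_i(s), \lambda_i + b_i)$. The first two
coordinates give $0 \leq s \leq L$ and $\lambda_i + b_i \leq h_i(s)$.
Conversely, any point of the displayed set is obtained by giving $\gamma(0)$,
$\gamma(L)$ and $w_i$ the coefficients $0$, $s-L$ and $\min(y_i,h_i(s)) - b_i$.

Thus $P(A_b)$ is a chain of $k$ parallelograms followed by a segment of length
$1$, joined at the cut points $\gamma(3), \dots, \gamma(3k)$. As it is a
geodesic space, its metric is determined by those of the pieces. On the $i$th
parallelogram, each $y_j$ with $j \neq i$ is either $0$ or $s$ plus a constant.
Distances there may therefore be computed from the coordinates $(\sigma,0,y)$,
where $\sigma = s-3i+3$ and $y = y_i$, and the parallelogram is given by
$$0 \leq y \leq b_i, \qquad 0 \leq \sigma - y \leq 3 - b_i.$$
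The map $(\sigma,0,y) \mapsto (\sigma,0,\sigma-y)$ is an isometry, since
projectively it negates the vector and exchanges two coordinates. It
interchanges the parallelograms for $b_i = 1$ and $b_i = 2$, and respects their
ends $\sigma = 0$ and $\sigma = 3$. Hence all the spaces $P(A_b)$ are isometric.

No column of $A_b$ lies in the span of the others: $\gamma(0)$ and $\gamma(L)$
are the only columns with the extreme values of $s$, and $w_i$ is the only one
with $y_i > g_i(s)$. A finitely generated convex set has a unique minimal
generating set up to scaling \cite{DS}. So if $A_b \RelD A_{b'}$, there is an
isometry $P(A_b) \to P(A_{b'})$ matching up the columns. It respects
$\gamma(L)$, which is the only column lying in no block. The distances from
$\gamma(L)$ to the other columns are $L$ and the numbers $L - (3i-3+b_i)$, and
this set of distances determines $b$. So the $2^k$ matrices $A_b$ lie in
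distinct $\GreenD$-classes.

For $n \geq 4$ we have $2^{n-2} > 2$, and for $n \leq 3$
Corollary~\ref{cor_converse} applies. This gives the last statement.
\end{proof}

\section{Remarks}\label{sec_remarks}

Theorem~\ref{thm_main} also settles the isometry problem for matrices over
$\olt$. Let $A_Z$ be the $1 \times 1$ matrix $(0)$ when the pattern class $Z$
has no finite entries. By Lemma~\ref{lemma_pattern}, the projectivisations of
$C_\olt(A)$ and $C_\olt(B)$ are isometric exactly if there is a bijection
$Z \mapsto Z'$ between their pattern classes such that each $A_Z$ is twist
equivalent to $B_{Z'}$. In this generality the metric may say little about
$\GreenD$. For example, if every entry of $A$ is $\pm\infty$ then $C_\olt(A)$ is
a finite lattice, and the metric records only its cardinality.

The argument that (iii) implies (i) in Theorem~\ref{thm_main} applies equally to
$C_\trop$ in place of $C_\olt$. So matrices with isometric projective
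$\trop$-linear column spaces are twist equivalent. Here the converse fails. The
matrix
$$A = \begin{pmatrix} 0 & 0 & 0 \\ 0 & -1 & 0 \\ -\infty & -\infty & 0
\end{pmatrix}$$
is twist equivalent to its transpose, but the projectivisation of $C_\trop(A)$
has one isolated point (the null vector), while that of $C_\trop(A^T)$ has two.

Finally, surjectivity cannot be dropped from Theorem~\ref{thm_rigidity}. The map
$x \mapsto \bigl(\tfrac12(x_i - x_j)\bigr)_{i,j}$ embeds $\PP\ft^n$
isometrically in $\PP\ft^{n^2}$, and $\delta$ is symmetric on its image, so
every triple is sent to one with zero circulation. We have not determined when
one projective column space embeds isometrically in another. By \cite{JK13},
this is a strictly weaker relation than the $\GreenJ$-order.

\section*{Acknowledgements}

The form of Theorem~\ref{thm_main} was suggested by two analogous results,
neither of which is used in the proofs. One is Whitney's theorem on twists of
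graphs \cite{Whitney}. The other is the theory of matrices over a field with
equal principal minors: Corollary~\ref{cor_converse} parallels Loewy's theorem
\cite{Loewy}, and partial transposition is a tropical counterpart of the
cut-transpose operation of Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}.

\end{document}
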